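\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\am}{\mathfrak a}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Large solutions of HNLS on $\R^2$ and $\R\times\T$]{Critical norm bounds and scattering for hyperbolic nonlinear Schr\"odinger equations on $\R^2$ and $\R\times\T$}
\author{Claude}
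\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large solutions of the two-dimensional hyperbolic nonlinear Schr\"odinger equation with an arbitrary mass-supercritical power and either sign. On $\R^2$, we prove that every solution which stays bounded in the critical Sobolev space is global and scatters. On $\R\times\T$, every such solution is global, and it scatters if the power is larger than quintic and the equation is defocusing along $\R$. The main tool is a Duhamel formula, with data at two times, that closes on every moving null half-space. It shows that a minimal counterexample gives rise to a compactly supported one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\M$ be the plane $\R^2$ or the cylinder $\R\times\T$. This paper concerns the hyperbolic nonlinear Schr\"odinger equation (HNLS)
\begin{equation}\label{HNLS}
\begin{cases}
i\partial_tu+\Box u=F(u):=\mu|u|^\alpha u,\\
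u|_{t=0}=u_0,
\end{cases}
\qquad (t,\x)\in\R\times\M,
\end{equation}
where $\x=(x,y)$, $\Box=\partial_x^2-\partial_y^2$, $\mu=\pm1$, and $\alpha>2$ is real. Equations of this type model deep water waves and optical pulses with normal dispersion; see \cite{GS93,DLS,SW}. The critical regularity and the critical space are
\[
s:=1-\frac2\alpha\in(0,1),\qquad \cH:=\dot H^s(\R^2)\quad\text{or}\quad \cH:=H^s(\R\times\T).
\]

Small data in $\dot H^s(\R^2)$ scatter, by the Strichartz estimates. On $\R\times\T$, Ba\c{s}ako\u{g}lu, Sun, Tzvetkov and Wang \cite{BSTW} proved local well-posedness and small data scattering in $\cH$ for $\alpha=2k$, $k\ge2$. Much less is known for large data. The energy is indefinite, and for each sign of $\mu$ the equation is focusing in one of the two variables. Ghidaglia and Saut \cite{GS96} excluded localized travelling waves on $\R^2$. Dodson, Marzuola, Pausader and Spirn \cite{DMPS} obtained profile decompositions for $\alpha=2$ and $\alpha=4$, which is the compactness part of the method of Kenig and Merle \cite{KM06}.

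We supply the rigidity part for every $\alpha>2$. As a result, smallness of the critical norm can be replaced by boundedness. Solutions are understood in the usual Strichartz class, recalled in Section \ref{sec:prelim}, and $(T_-,T_+)$ denotes the maximal lifespan.

\begin{theorem}\label{thm:plane}
Let $\M=\R^2$, $\alpha>2$ and $\mu=\pm1$. For each $A>0$ there is $\Lambda(A)<\infty$ such that every solution of \eqref{HNLS} on an interval $I$ with $\sup_{t\in I}\|u(t)\|_{\dot H^s}\le A$ satisfies
\[
\|u\|_{L^{2\alpha}(I\times\R^2)}\le\Lambda(A).
\]
In particular, if $u$ is bounded in $\dot H^s$ on $[0,T_+)$, then $T_+=\infty$ and there is $u_+\in\dot H^s$ with $\|u(t)-e^{it\Box}u_+\|_{\dot H^s}\to0$ as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:cyl}
Let $\M=\R\times\T$, $\alpha>2$, and let $u$ be a maximal solution of \eqref{HNLS} with $\sup_{0\le t<T_+}\|u(t)\|_{H^s}\le A$.
\begin{enumerate}
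\item[(i)] \textup{(Global existence)} For either sign of $\mu$, we have $T_+=\infty$ and
\[
\sup_{t\ge0}\|u\|_{L^{2\alpha}([t,t+1]\times\M)}\le C(A).
\]
\item[(ii)] \textup{(Scattering)} If $\mu=1$ and $\alpha>4$, there is $u_+\in H^s$ with $\|u(t)-e^{it\Box}u_+\|_{H^s}\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

Thus, in both geometries, the critical norm is unbounded at every finite blow-up time.

\begin{remark}
For $\mu=-1$, the solutions on $\R\times\T$ that do not depend on $y$ solve the one-dimensional focusing NLS. Its solitons show that (ii) fails for this sign. For $\alpha\ge4$, its blow-up solutions show that the a priori bound cannot be dropped from (i).
\end{remark}

\begin{remark}
Both theorems are conditional: they do not say which data lead to bounded solutions. We do not treat the cubic equation, and we do not obtain scattering on the cylinder for $\alpha\le4$. The constants come from a compactness argument and are not explicit.
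\end{remark}

For the defocusing elliptic NLS, results of this kind go back to Kenig and Merle \cite{KM10}; see also \cite{KV10,Mur}. In two dimensions, Yu \cite{Yu} treated the quintic equation, and J.~Wang \cite{Wan} recently proved unconditional scattering above the critical regularity for all $\alpha=2k\ge4$. These works use Morawetz estimates together with the defocusing sign. For the focusing elliptic equation, the analogue of Theorem \ref{thm:plane} is false because of solitons, although Merle and Rapha\"el \cite{MR} showed that radial $H^1$ blow-up forces the critical norm to diverge in the intercritical range.

Our proof of Theorem \ref{thm:plane} uses neither the energy nor a Morawetz estimate. In the null coordinates $x_1=\frac{x+y}2$, $x_2=\frac{x-y}2$, we have $\Box=\partial_1\partial_2$. After the Fourier transform $x_2\mapsto\eta$, the free equation is transport in $x_1$ with velocity $\eta$. This is the Wigner transform correspondence, which is used for the Boltzmann equation in \cite{CDP}. Consider a \emph{null half-space}
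\[
H=\{(t,\x):x_1>c+vt\},\qquad c,v\in\R,
\]
and let $\Pi_-$ and $\Pi_+$ be the Fourier projections to $\{\eta<v\}$ and $\{\eta>v\}$. A wave in $H$ with $\eta<v$ has always been in $H$, and one with $\eta>v$ will always stay there. We therefore solve for the first kind from the past and for the second kind from the future. Put
\[
Z(I):=L^q_tL^r_\x(I\times\R^2),\quad q=\frac{\alpha(\alpha+2)}2,\quad r=\alpha+2,\qquad
u^{[\tau]}(t):=e^{i(t-\tau)\Box}u(\tau).
\]

\begin{proposition}\label{prop:causal}
There is $C_0=C_0(\alpha)$ such that, for every solution $u$ on $[a,b]\times\R^2$ and every null half-space $H$,
\begin{equation}\label{causal}
\big\|\one_H\big(u-\Pi_-u^{[a]}-\Pi_+u^{[b]}\big)\big\|_{Z([a,b])}\le C_0\|\one_Hu\|_{Z([a,b])}^{\alpha+1}.
\end{equation}
\end{proposition}

The right side does not involve the solution outside $H$, however large it is there. Hence small data arguments can be run inside $H$. They show that a minimal counterexample is confined near the straight line joining its positions at any two times. A suitable limit then vanishes outside a moving rectangle, and a virial identity rules this out.

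This argument has two precedents. Kenig, Ponce and Vega \cite{KPV} split frequencies into half-spaces and integrate from opposite ends of the time interval to prove unique continuation with exponential weights. The channel of energy method for wave equations \cite{DKM} also passes from the absence of radiation to compact support, using finite speed of propagation.

\subsection{Outline of the paper}
Section \ref{sec:prelim} contains the linear estimates and the local theory. In Section \ref{sec:bubbles}, we extract planar solutions from sequences of large solutions in either geometry. Section \ref{sec:minimal} constructs minimal counterexamples on the plane. Proposition \ref{prop:causal} and Theorem \ref{thm:plane} are proved in Section \ref{sec:plane}, and Theorem \ref{thm:cyl} in Section \ref{sec:cyl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We take $\T=\R/2\pi\Z$. Constants may depend on $\alpha$, and other dependences are shown by subscripts. We write $L^p(I)$ for $L^p(I\times\M)$. Fix an even $\varphi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Let $P_{\le N}=\varphi(D_x/N)\varphi(D_y/N)$ and $P_N=P_{\le N}-P_{\le N/2}$. On the plane $N\in2^\Z$. On the cylinder $N\ge1$ is dyadic and $P_1:=P_{\le1}$. Define
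\[
\am(\phi):=\sup_NN^{s-1}\|P_N\phi\|_{L^\infty},\qquad \am_I(f):=\sup_{t\in I}\am(f(t)).
\]
The inequalities of Sobolev and Bernstein give
\begin{equation}\label{bern}
\|\phi\|_{L^\alpha}+\am(\phi)\lesssim\|\phi\|_\cH,\qquad
\|P_{\le N}\phi\|_{L^{2\alpha}}\lesssim N^{1/\alpha}\|\phi\|_\cH.
\end{equation}
Finally, $\cF$ is the Hilbert space of planar free waves $e^{it\Box}\phi$, with norm $\|\phi\|_{\dot H^s}$.

\subsection{Function spaces}
In this subsection and the next, time intervals on the cylinder have length at most $2$. We use the Strichartz estimate
\begin{equation}\label{strich}
\|u\|_{L^\infty_tL^2_\x\cap L^4(I)}\lesssim\|u(t_0)\|_{L^2}+\|(i\partial_t+\Box)u\|_{L^{4/3}(I)},\qquad t_0\in I.
\end{equation}
It is classical on the plane. On the cylinder it follows, by duality and the Christ--Kiselev lemma \cite{CK}, from the bound $\|e^{it\Box}\phi\|_{L^4([0,1]\times\R\times\T)}\lesssim\|\phi\|_{L^2}$ of Deng, Fan and Zhao \cite[Theorem 1.1]{DFZ}. Set
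\[
\|u\|_{S(I)}^2:=\sum_NN^{2s}\|P_Nu\|_{L^\infty_tL^2_\x\cap L^4(I)}^2,
\]
so that $\|e^{it\Box}\phi\|_{S(I)}\lesssim\|\phi\|_\cH$.

\begin{lemma}\label{lem:refined}
Let $X=L^{2\alpha}$, or let $\M=\R^2$ and $X=Z$. Then
\begin{equation}\label{refined}
\|f\|_{X(I)}\lesssim\am_I(f)^s\|f\|_{S(I)}^{1-s}\lesssim\|f\|_{S(I)}.
\end{equation}
If $\alpha>4$, then also
\begin{equation}\label{refined2}
\|f\|_{L^\alpha(I;L^\infty)}\lesssim\am_I(f)^{2s-1}\|f\|_{S(I)}^{2-2s}.
\end{equation}
\end{lemma}

\begin{proof}
We use Hedberg's pointwise argument \cite{Hed}. Let $\am=\am_I(f)$ and $h=(\sum_NN^{2s}|P_Nf|^2)^{1/2}$. Then
\[
|f|\le\sum_N\min(\am N^{1-s},hN^{-s})\lesssim\am^sh^{2/\alpha}.
\]
By interpolation and Minkowski's inequality, the norms of $h$ in $L^4_{t,\x}$ and in $L_t^{\alpha+2}L_\x^{2(\alpha+2)/\alpha}$ are $O(\|f\|_S)$. This gives \eqref{refined}.

If $\alpha>4$, then $s>\frac12$. With $k(t)=(\sum_NN^{2s}\|P_Nf(t)\|_{L^4}^2)^{1/2}$, Bernstein's inequality gives
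\[
\|f(t)\|_{L^\infty}\lesssim\sum_N\min\big(\am N^{1-s},k(t)N^{\frac12-s}\big)\lesssim\am^{2s-1}k(t)^{4/\alpha}.
\]
Since $\|k\|_{L^4}\lesssim\|f\|_S$, we obtain \eqref{refined2}.
\end{proof}

On the plane, $\|e^{it\Box}\|_{L^{r'}\to L^r}\lesssim|t|^{-\alpha/(\alpha+2)}$. Moreover $q>\alpha+1$ and $\alpha/q=2/(\alpha+2)$. As in \cite{CW}, the Hardy--Littlewood--Sobolev inequality therefore gives
\begin{equation}\label{HLS}
\Big\|\int_\R\|e^{i(t-\tau)\Box}G(\tau)\|_{L^r}\,d\tau\Big\|_{L^q_t}\lesssim\|G\|_{L^{q/(\alpha+1)}_tL^{r'}_\x}.
\end{equation}
For $G=F(u)$, the norm on the right equals $\|u\|_Z^{\alpha+1}$.

\subsection{Local theory}
A \emph{solution} on $I$ is a function $u\in C(I;\cH)$ that belongs to $S(I')$ for all compact $I'\subset I$ and satisfies Duhamel's formula. We have
\[
|F(u)-F(w)|\lesssim(|u|+|w|)^\alpha|u-w|.
\]
Since $0<s<1$, the characterization of Besov norms by spatial differences and H\"older's inequality yield
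\[
\Big(\sum_NN^{2s}\|P_NF(u)\|_{L^{4/3}(I)}^2\Big)^{1/2}\lesssim\|u\|_{L^{2\alpha}(I)}^\alpha\|u\|_{S(I)}.
\]
Hence solutions satisfy
\begin{equation}\label{nonlin}
\|u-u^{[t_0]}\|_{S(I)}\lesssim\|u\|_{L^{2\alpha}(I)}^\alpha\|u\|_{S(I)}.
\end{equation}

\begin{lemma}\label{lem:local}
Every datum in $\cH$ has a unique maximal solution, and the following hold.
\begin{enumerate}
\item[(i)] If $\|u\|_{L^{2\alpha}(I)}\le L$, then $\|u\|_{S(I)}\lesssim_L\|u(t_0)\|_\cH$ for $t_0\in I$, and $e^{-it\Box}u(t)$ has limits in $\cH$ at both ends of $I$. So $u$ extends past a finite endpoint and scatters at an infinite one.
\item[(ii)] There is $\delta(A)>0$ with the following property. If $t_0\in I$, $\|u(t_0)\|_\cH\le A$ and $\|u^{[t_0]}\|_{L^{2\alpha}(I)}\le\delta(A)$, then $u$ exists on $I$ and $\|u\|_{L^{2\alpha}(I)}\le2\|u^{[t_0]}\|_{L^{2\alpha}(I)}$.
\item[(iii)] On the plane there is $\delta_0>0$ such that, if $\|u(t_0)\|_\cH\le\delta_0$, then $u$ is global, $\|u\|_{L^{2\alpha}(\R)}\le1$, and $\|u(t)\|_\cH\le2\|u(t_0)\|_\cH$ for all $t$.
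\item[(iv)] If $u,w\in C(I;L^2)\cap L^4(I)$ solve the equation and have $L^{2\alpha}(I)$ norms at most $L$, then $\|u-w\|_{L^\infty_tL^2_\x\cap L^4(I)}\lesssim_L\|u(t_0)-w(t_0)\|_{L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a short interval, \eqref{refined} and the estimate behind \eqref{nonlin} show that the Duhamel map preserves a set of functions that are bounded in $S$ and small in $L^{2\alpha}$, and on the plane also small in $Z$. It contracts this set in the $L^4$ metric on the cylinder, by \eqref{strich}, and in the $Z$ metric on the plane, by \eqref{HLS}. This gives existence and uniqueness. For (i) and (iv), divide $I$ into intervals on which the $L^{2\alpha}$ norms are small, and apply \eqref{nonlin} and \eqref{strich}, respectively. Parts (ii) and (iii) follow from \eqref{refined}, \eqref{nonlin} and (i) by continuity.
\end{proof}

In the situation of (i), we define $u^{[\tau]}$ at the endpoints of $I$, finite or not, by taking limits.

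\subsection{Kernel estimates}
Let $\kappa_N(t)$ be the $L^\infty$ norm of the kernel of $e^{it\Box}P_{\le2N}$. This kernel is a product of two one-dimensional kernels. A factor on $\R$ is $O(\min(N,|t|^{-1/2}))$. A factor on $\T$ is $O(\min(N,|t|^{-1/2}+N|t|^{1/2}))$, by van der Corput's second derivative test \cite[Theorem 2.2]{GK} and summation by parts. Thus
\begin{equation}\label{kernel}
\kappa_N(t)\lesssim
\begin{cases}
\min(N^2,|t|^{-1})&\text{on }\R^2,\\
\min(N^2,\ |t|^{-1}+N,\ N|t|^{-1/2})&\text{on }\R\times\T.
\end{cases}
\end{equation}
Next, we have
\[
\|F(\phi)(\cdot+\mathbf h)-F(\phi)\|_{L^1}\lesssim|\mathbf h|^s\|\phi\|_\cH\|\phi\|_{L^{2\alpha}}^\alpha,
\]
and on the cylinder also $\|F(\phi)\|_{L^1}\le\|\phi\|_{L^2}\|\phi\|_{L^{2\alpha}}^\alpha$. It follows that $\|P_NF(\phi)\|_{L^1}\lesssim N^{-s}\|\phi\|_\cH\|\phi\|_{L^{2\alpha}}^\alpha$. Hence a solution bounded by $A$ in $\cH$ on $[\sigma,\sigma']$ satisfies, for all $t\in\R$,
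\begin{equation}\label{far}
\big\|P_N\big(u^{[\sigma']}-u^{[\sigma]}\big)(t)\big\|_{L^\infty}\lesssim AN^{-s}\int_\sigma^{\sigma'}\kappa_N(t-\tau)\|u(\tau)\|_{L^{2\alpha}}^\alpha\,d\tau.
\end{equation}

\section{Extraction of planar solutions}\label{sec:bubbles}

This section replaces the nonlinear profile decompositions of \cite{BG,Ker} and their waveguide versions \cite{IP,HP}. We take weak limits of the solutions themselves, so that no stability theory is needed.

For $g=(\lambda,t_0,\x_0)\in2^\Z\times\R\times\M$, put
\[
T_gu(t,\x):=\lambda^{1-s}u(t_0+\lambda^2t,\x_0+\lambda\x),\qquad\x\in\R^2,
\]
where functions on the cylinder are viewed as periodic functions on the plane. When $\M=\R^2$, these maps form a group of symmetries of \eqref{HNLS}, isometric on $\cF$, $L^{2\alpha}$ and $Z$. A \emph{frame} is a sequence $g_n=(\lambda_n,t_n,\x_n)$, with $\lambda_n\to0$ in the case of the cylinder. Two frames are \emph{orthogonal} if
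\[
\Big|\log\frac{\lambda_n}{\lambda_n'}\Big|+\frac{|t_n-t_n'|}{\lambda_n^2}+\frac{\operatorname{dist}(\x_n,\x_n')}{\lambda_n}\to\infty.
\]
They are \emph{equivalent} if this quantity stays bounded. In that case we pass to a subsequence along which their relative position converges, so that limits in the two frames differ by a fixed symmetry.

For free waves, $f_n\wto f$ means that $P_Nf_n\to P_Nf$ pointwise on $\R\times\R^2$ for each $N\in2^\Z$. For bounded sequences in $\cF$, this is weak convergence.

Throughout this section, $J\ge1$ is a fixed integer and $u_n$ are solutions on $I_n=[a_n,b_n]$ such that
\begin{equation}\label{setting}
\sup_{t\in I_n}\|u_n(t)\|_\cH\le A,\qquad\|u_n\|_{L^{2\alpha}(I_n)}^{2\alpha}=J,\qquad|I_n|\to0\ \text{ if }\M=\R\times\T.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $g_n$ be a frame, and let $v_n=T_{g_n}u_n$, defined on the rescaled interval $\tilde I_n$. Suppose that the endpoints of $\tilde I_n$ converge to $\tau_-\le\tau_+$ in $[-\infty,\infty]$.
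\begin{enumerate}
\item[(i)] If $\tau_-<\tau_+$, a subsequence of $v_n$ converges in $C_{\rm loc}((\tau_-,\tau_+);L^2_{\rm loc})$ to a planar solution $U$ with finite $L^{2\alpha}$ norm and $\|U(t)\|_{\dot H^s}\lesssim A$. Moreover, $v_n^{[\sigma_n]}\wto U^{[\sigma]}$ whenever $\sigma_n\in\tilde I_n$ and $\sigma_n\to\sigma\in[\tau_-,\tau_+]$.
\item[(ii)] If $\tau_-=\tau_+$, then $v_n^{[\sigma_n]}-v_n^{[\sigma_n']}\wto0$ for all $\sigma_n,\sigma_n'\in\tilde I_n$.
\end{enumerate}
In particular, if $\M=\R^2$, $v_n^{[\sigma_n]}\wto f$ and $v_n^{[\sigma_n']}\wto f'$, then
\begin{equation}\label{persist}
\|f'\|_\cF\ge\tfrac12\min(\|f\|_\cF,\delta_0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{kernel}, \eqref{far} and the Cauchy--Schwarz inequality, for $\sigma<\sigma'$ in $\tilde I_n$,
\begin{equation}\label{equi}
\big\|P_N\big(v_n^{[\sigma']}-v_n^{[\sigma]}\big)(t)\big\|_{L^\infty}\lesssim_{A,J,N}\Big(\int_\sigma^{\sigma'}\frac{d\tau}{1+|t-\tau|^2}\Big)^{1/2}+o(1).
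\end{equation}
The last term is $|I_n|^{1/2}$ on the cylinder and is absent on the plane. This proves (ii).

Suppose that $\tau_-<\tau_+$. The sequence $v_n$ is locally bounded in $L^\infty_tH^s_\x$, and $F(v_n)$ is locally bounded in $L^{2\alpha/(\alpha+1)}_{t,\x}$. By the equation and the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges as stated to a distributional solution $U$. By Lemma \ref{lem:local}(i), $u_n$ is bounded in $S(I_n)$. On the cylinder the period of $v_n$ tends to infinity. So in both geometries Fatou's lemma gives
\[
U\in S\cap L^{2\alpha}\cap L^\infty_tL^\alpha_\x\ \text{ on }(\tau_-,\tau_+)\times\R^2,\qquad\|U(t)\|_{\dot H^s}\lesssim A.
\]
Each $P_NU\in L^\infty_tL^2_\x$ solves a linear equation with forcing in $L^{4/3}$, and so obeys Duhamel's formula. Summing in $N$ shows that $U$ is a solution in our sense.

Fix $\sigma'\in(\tau_-,\tau_+)$. The functions $v_n(\sigma')$ are uniformly bounded in $L^\alpha$ on unit balls, and $P_Ne^{it\Box}$ has a Schwartz kernel. Hence $v_n^{[\sigma']}\wto U^{[\sigma']}$. Now apply \eqref{equi} between $\sigma_n$ and $\sigma'$, let $n\to\infty$, and then let $\sigma'\to\sigma$. This proves (i). Finally, \eqref{persist} follows from (i), (ii) and Lemma \ref{lem:local}(iii).
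\end{proof}

\begin{lemma}\label{lem:bubble}
Assume \eqref{setting}. Along a subsequence there is a frame with $\tau_-<\tau_+$ whose limit $U$ satisfies
\[
\|U\|_{L^{2\alpha}((\tau_-,\tau_+))}^{2\alpha}\ge c(A)J,\qquad U^{[\tau_-]}\ne0.
\]
The constant $c(A)>0$ does not depend on $J$.
\end{lemma}

\begin{proof}
In this proof, $c$ denotes positive constants that depend only on $A$. Divide $I_n$ into intervals $I_n^1,\dots,I_n^J$ on which $u_n$ has $L^{2\alpha}$ norm $1$. Then $\|u_n\|_{S(I_n^j)}\lesssim_A1$.

\smallskip\noindent\textbf{Step 1: one frame for each interval.}
By \eqref{bern}, $\|P_{\le N_0}u_n\|_{L^{2\alpha}(I_n^j)}\le\frac12$ for some dyadic $N_0$ with $N_0^2|I_n^j|\sim_A1$. Apply \eqref{refined} to $u_n-P_{\le N_0}u_n$. We find $N\ge N_0$, $t\in I_n^j$ and $\x\in\M$ with $|P_Nu_n(t,\x)|\ge cN^{1-s}$. Put $g_n^j=(N^{-1},t,\x)$. This is a frame, because $N_0\to\infty$ on the cylinder.

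In this frame $I_n^j$ converges, along a subsequence, to an interval $I^j\ni0$ of length at least $c$. Let $U^j$ be the limit from Lemma \ref{lem:limit}. Then $|P_1U^j(0,0)|\ge c$ and $\|U^j\|_{L^{2\alpha}(I^j)}\le1$. By \eqref{far} and Bernstein's inequality,
\[
|P_1U^j(t,\x)-P_1U^j(0,0)|\lesssim A\big(|\x|+|t|+|t|^{1/2}\big),\qquad t\in I^j.
\]
Therefore
\begin{equation}\label{each}
\|U^j\|_{L^{2\alpha}(I^j)}\ge c.
\end{equation}
By Lemma \ref{lem:limit}(i), $T_{g_n^j}u_n^{[a_n]}\wto f^j$, where $f^j$ is the free wave of $U^j$ at the left end of its full interval of definition. By \eqref{each} and Lemma \ref{lem:local}(ii), $\|f^j\|_{L^{2\alpha}(\R)}\ge c$. Hence $\am_\R(f^j)\ge c$, by \eqref{refined}.

\smallskip\noindent\textbf{Step 2: the number of inequivalent frames.}
Pass to a subsequence along which any two of the $J$ frames are equivalent or orthogonal, and let $m$ be the number of equivalence classes. Since $\am_\R(f^j)\ge c$, each class is equivalent to a frame $(N_n^{-1},t_n,\x_n)$ such that the functional
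\[
e_n(\phi):=N_n^{s-1}\big(P_{N_n}e^{i(t_n-a_n)\Box}\phi\big)(\x_n)
\]
satisfies $|e_n(u_n(a_n))|\ge c$ for large $n$. These functionals have norm $O(1)$ on $\cH$.

Functionals $e_n,e_n'$ from different classes are asymptotically orthogonal. Indeed, their inner product vanishes unless $N_n\sim N_n'$. In that case it equals $N_n^{-2}$ times the kernel of $e^{i(t_n-t_n')\Box}\chi_n(D/N_n)$ at $\x_n-\x_n'$, where $\chi_n$ is a bounded sequence in $C_c^\infty$. If $N_n^2|t_n-t_n'|\to\infty$, this tends to zero by \eqref{kernel}. If $N_n^2|t_n-t_n'|$ is bounded, then $N_n\operatorname{dist}(\x_n,\x_n')\to\infty$, and it tends to zero by the spatial decay of the kernel. Bessel's inequality now gives $mc^2\lesssim A^2$.

\smallskip\noindent\textbf{Step 3: conclusion.}
Some class contains at least $J/m$ of the frames $g_n^j$. Let $U$ be the limit in one of them. In that frame, the limits of the corresponding intervals $I_n^j$ have disjoint interiors. By \eqref{each} and scale invariance, $U$ has $L^{2\alpha}$ norm at least $c$ on each of them. This gives the lower bound, and Step 1 gives $U^{[\tau_-]}\ne0$.
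\end{proof}

\section{Minimal counterexamples}\label{sec:minimal}

In this section and the next, $\M=\R^2$. Let $\Lambda(A)\in[0,\infty]$ be the supremum of $\|u\|_{L^{2\alpha}(I)}$ over all intervals $I$ and all solutions bounded by $A$ in $\dot H^s$ on $I$. We suppose that Theorem \ref{thm:plane} is false. Then
\[
A_*:=\sup\{A:\Lambda(A)<\infty\}\in[\delta_0,\infty).
\]
Let $\cK$ be the set of maximal solutions that are bounded by $A_*$ in $\dot H^s$ and have infinite $L^{2\alpha}$ norm near both ends of their lifespan. By the definition of $A_*$, there are solutions $u_n$ on intervals $[a_n,b_n]\ni0$ with
\begin{equation}\label{PS}
\limsup_{n\to\infty}\sup_t\|u_n(t)\|_{\dot H^s}\le A_*,\qquad
\|u_n\|_{L^{2\alpha}([a_n,0])}\to\infty,\qquad\|u_n\|_{L^{2\alpha}([0,b_n])}\to\infty.
\end{equation}

\begin{proposition}\label{prop:PS}
Let $u_n$ be any sequence of solutions satisfying \eqref{PS}.
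\begin{enumerate}
\item[(i)] We have $\liminf_n\am(u_n(0))>0$.
\item[(ii)] Suppose that $u_n(0)\wto\phi\ne0$ in $\dot H^s$, and let $V$ be the maximal solution with $V(0)=\phi$. Then $V\in\cK$. Along a subsequence, $u_n^{[0]}\to V^{[0]}$ in $L^{2\alpha}(\R)\cap Z(\R)$. Along the same subsequence, each $t$ in the lifespan of $V$ lies in $[a_n,b_n]$ for large $n$, and $u_n(t)\to V(t)$ in $L^2_{\rm loc}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_n=u_n^{[0]}$. Say that a frame \emph{carries a profile} if $T_{g_n}f_n$ converges weakly to a nonzero limit. For an integer $J$ and large $n$, choose $b_n^J$ with $\|u_n\|_{L^{2\alpha}([0,b_n^J])}^{2\alpha}=J$. Then \eqref{setting} holds on $[0,b_n^J]$ with $A=A_*+1$.

\smallskip\noindent\textbf{Step 1: no subsequence has two orthogonal frames that carry profiles.}
Suppose that orthogonal frames $g_n^1,g_n^2$ carry profiles $f^1,f^2$, and put
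\[
\delta=\tfrac12\min(\|f^1\|_\cF,\|f^2\|_\cF,\delta_0).
\]
Fix $J$, and let $g_n$ and $U$ be given by Lemma \ref{lem:bubble} on $[0,b_n^J]$. Along a subsequence, $g_n$ is orthogonal to one of the two frames, say to $g_n^1$.

Let $\sigma\in(\tau_-,\tau_+)$, and let $t_n'\in[0,b_n^J]$ be the time that corresponds to $\sigma$ in the frame $g_n$. In this frame, the free waves $u_n^{[t_n']}$ converge weakly to $U^{[\sigma]}$. In the frame $g_n^1$, they have a subsequential weak limit of norm at least $\delta$, by \eqref{persist}. Orthogonality of the frames gives $\langle T_{g_n}^{-1}f,T_{g_n^1}^{-1}f'\rangle_\cF\to0$ for all $f,f'\in\cF$. So Bessel's inequality yields
\[
\|U(\sigma)\|_{\dot H^s}^2+\delta^2\le A_*^2.
\]
Hence $c(A)J\le\Lambda\big((A_*^2-\delta^2)^{1/2}\big)^{2\alpha}<\infty$. This is false for large $J$.

\smallskip\noindent\textbf{Step 2: strong convergence.}
Suppose that $T_{g_n}f_n\wto f\ne0$, and let $w_n=T_{g_n}f_n-f$. We claim that $\am_\R(w_n)\to0$. Otherwise, along a subsequence, $T_{h_n}w_n$ has a nonzero weak limit for some frame $h_n$. Since $w_n\wto0$, this frame is orthogonal to the trivial frame $(1,0,0)$, and so $T_{h_n}f\wto0$. Then $T_{h_n}T_{g_n}f_n$ has a nonzero weak limit, contrary to Step 1. By \eqref{refined}, we conclude that $T_{g_n}f_n\to f$ in $L^{2\alpha}(\R)\cap Z(\R)$.

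\smallskip\noindent\textbf{Step 3: proof of (i).}
By Lemma \ref{lem:local}(ii), the $L^{2\alpha}$ norms of $f_n$ on $[0,\infty)$ and on $(-\infty,0]$ are bounded below. By \eqref{refined}, every subsequence has a further subsequence along which some frame $(\lambda_n,t_n,\x_n)$ carries a profile $f$. Step 2 and the two lower bounds force $-t_n/\lambda_n^2$ to be bounded, so we may assume that it converges to some $\sigma\in\R$. Then $\lambda_n^{1-s}u_n(0,\x_n+\lambda_n\,\cdot)\wto f(\sigma)\ne0$. This proves (i).

\smallskip\noindent\textbf{Step 4: proof of (ii).}
The trivial frame carries a profile, so Step 2 gives the convergence of the free waves. For each $J$, the frame given by Lemma \ref{lem:bubble} on $[0,b_n^J]$ carries the profile $U^{[\tau_-]}$. By Step 1, it is equivalent to the trivial frame. Thus, along a diagonal subsequence, $b_n^J\to b^J\in(0,\infty]$, and $u_n$ converges on $(0,b^J)$ to a solution. By Lemma \ref{lem:limit}(i) this solution has datum $\phi$, so it is $V$. Hence
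\[
c(A)J\le\|V\|_{L^{2\alpha}((0,b^J))}^{2\alpha}<\infty.
\]
It follows that $b^J\to T_+(V)$ as $J\to\infty$, and that $V$ has infinite norm near $T_+(V)$. Weak lower semicontinuity gives $\|V(t)\|_{\dot H^s}\le A_*$. Negative times follow from the symmetry $u(t)\mapsto\overline{u(-t)}$.
\end{proof}

By (i), we may rescale and translate the sequence in \eqref{PS} so that $|P_1u_n(0,0)|\ge c$. Then (ii) shows that $\cK\ne\emptyset$.

\begin{lemma}\label{lem:compact}
Let $V\in\cK$. There are $\lambda(t)\in2^\Z$ and $\z(t)\in\R^2$, defined on $(T_-,T_+)$, and $c>0$, such that the following hold with $g(t)=(\lambda(t),t,\z(t))$.
\begin{enumerate}
\item[(i)] We have $|P_1T_{g(t)}V(0,0)|\ge c$. The free waves $T_{g(t)}V^{[t]}$ form a precompact subset of $L^{2\alpha}(\R)\cap Z(\R)$.
\item[(ii)] The interval $[t-c\lambda(t)^2,t+c\lambda(t)^2]$ lies in $(T_-,T_+)$, and the $L^{2\alpha}$ norm of $V$ on it is less than $1$.
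\item[(iii)] $V^{[t]}\wto0$ in $\cF$ as $t\to T_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any times $t_n$, the solutions $V(t_n+\cdot)$ and their rescalings satisfy \eqref{PS} on suitable intervals. Proposition \ref{prop:PS}(i) gives $\inf_t\am(V(t))>0$, so we can choose $g(t)$ with the lower bound in (i). Precompactness then follows from Proposition \ref{prop:PS}(ii). By precompactness, the $L^{2\alpha}([-c,c])$ norms of these free waves are uniformly small when $c$ is small. So Lemma \ref{lem:local}(ii) gives (ii).

Let $t_n\to T_\pm$. By (ii), either $|t_n|\to\infty$ or $\lambda(t_n)\to0$. Hence $T_{g(t_n)}^{-1}f$ tends weakly to zero in $L^{2\alpha}(\R)$ for each fixed $f$ in this space. Together with (i), this gives (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:plane}}\label{sec:plane}

We work in the null coordinates $(x_1,x_2)$ and write $\z=(z_1,z_2)$ accordingly. The maps $\x\mapsto-\x$ and $(x_1,x_2)\mapsto(x_2,x_1)$ are symmetries of the equation. So statements about $\{x_1>c+vt\}$ extend to all sets $\{\pm(x_j-c-vt)>0\}$, which we also call null half-spaces.

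\subsection{The estimate on null half-spaces}

\begin{proof}[Proof of Proposition \ref{prop:causal}]
Let $H_t=\{\x:x_1>c+vt\}$, and let a tilde denote the Fourier transform in $x_2$. For $\phi\in L^2$,
\[
\widetilde{e^{it\Box}\phi}(x_1,\eta)=\tilde\phi(x_1-t\eta,\eta).
\]
If $x_1>c+vt$ and $(t-\tau)(\eta-v)\le0$, then $x_1-(t-\tau)\eta>c+v\tau$. Multiplication by $\one_{H_\tau}$ commutes with the Fourier transform in $x_2$. Therefore
\begin{equation}\label{support}
\begin{aligned}
\one_{H_t}\Pi_-e^{i(t-\tau)\Box}&=\one_{H_t}\Pi_-e^{i(t-\tau)\Box}\one_{H_\tau}&&\text{for }\tau<t,\\
\one_{H_t}\Pi_+e^{i(t-\tau)\Box}&=\one_{H_t}\Pi_+e^{i(t-\tau)\Box}\one_{H_\tau}&&\text{for }\tau>t.
\end{aligned}
\end{equation}
By the boundedness of the Hilbert transform, $\Pi_\pm$ are bounded on $L^r$, uniformly in $v$. So \eqref{support} extends by density to operators from $L^{r'}$ to $L^r$.

Apply $\Pi_-$ to Duhamel's formula based at $a$, apply $\Pi_+$ to the one based at $b$, and add. This gives
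\[
\big(u-\Pi_-u^{[a]}-\Pi_+u^{[b]}\big)(t)=-i\int_a^t\Pi_-e^{i(t-\tau)\Box}F(u)\,d\tau+i\int_t^b\Pi_+e^{i(t-\tau)\Box}F(u)\,d\tau.
\]
After multiplying by $\one_{H_t}$, we may replace $F(u)$ by $F(\one_Hu)$, by \eqref{support}. Now \eqref{HLS} gives \eqref{causal}.
\end{proof}

Fix $\varepsilon_0>0$ with $C_0\varepsilon_0^\alpha=\frac12$. We derive two consequences for elements of $\cK$. The first says that the solution stays near the line joining its positions at two given times.

\begin{lemma}\label{lem:confine}
Let $V\in\cK$. There is $R>0$ with the following property. Let $T_-<a<b<T_+$ and $j\in\{1,2\}$. Let $\ell^\pm$ be the affine functions with $\ell^\pm(t)=z_j(t)\pm R\lambda(t)$ at $t=a$ and at $t=b$. Then, for each sign,
\[
\big\|\one_{\{\pm(x_j-\ell^\pm(t))>0\}}V\big\|_{Z([a,b])}\le\frac{\varepsilon_0}2.
\]
\end{lemma}

\begin{proof}
By symmetry, take $j=1$ and the upper sign. Let $\varepsilon>0$. By Lemma \ref{lem:compact}(i) and the density of $C_c^\infty$ in $\dot H^s$, there is a finite set of functions $\psi\in C_c^\infty$ such that each $T_{g(t)}V^{[t]}$ is within $\varepsilon$, in $Z(\R)$, of the free evolution of one of them. Choose $R$ so that all of them are supported in $\{|x_1|,|x_2|<R\}$.

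For $h\ge0$, let $H^h=\{x_1>\ell^+(t)+h\}$. Then $V^{[a]}$ is within $\varepsilon$ in $Z(\R)$ of a free wave that vanishes on $H^h$ at time $a$, and the same holds at time $b$. By \eqref{support},
\[
\|\one_{H^h}\Pi_-V^{[a]}\|_{Z([a,b])}+\|\one_{H^h}\Pi_+V^{[b]}\|_{Z([a,b])}\le C\varepsilon.
\]
Fix $\varepsilon$ with $C\varepsilon=\varepsilon_0/4$. By \eqref{causal}, the function $X(h)=\|\one_{H^h}V\|_{Z([a,b])}$ satisfies
\[
X(h)\le\frac{\varepsilon_0}4+C_0X(h)^{\alpha+1}.
\]
So $X(h)\le\varepsilon_0$ implies $X(h)\le\varepsilon_0/2$. Since $V\in Z([a,b])$, the function $X$ is continuous and tends to $0$ as $h\to\infty$. Therefore $X(0)\le\varepsilon_0/2$.
\end{proof}

The second consequence turns smallness into vanishing.

\begin{lemma}\label{lem:vanish}
Let $W\in\cK$, and let $H$ be a null half-space with $\|\one_HW\|_{Z((T_-,T_+))}\le\varepsilon_0$. Then $W=0$ on $H$.
\end{lemma}

\begin{proof}
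Let $a\to T_-$ and $b\to T_+$ in \eqref{causal}. By Lemma \ref{lem:compact}(iii), $\Pi_-W^{[a]}$ and $\Pi_+W^{[b]}$ tend weakly to zero in $Z(\R)$. Weak lower semicontinuity gives
\[
\|\one_HW\|_Z\le C_0\|\one_HW\|_Z^{\alpha+1}\le\tfrac12\|\one_HW\|_Z.\qedhere
\]
\end{proof}

\subsection{A compactly supported counterexample}

\begin{proposition}\label{prop:support}
There are $W\in\cK$ and affine functions $\ell_j^\pm$ such that, throughout the lifespan of $W$,
\[
\operatorname{supp}W(t)\subset[\ell_1^-(t),\ell_1^+(t)]\times[\ell_2^-(t),\ell_2^+(t)].
\]
\end{proposition}

\begin{proof}
Fix $V\in\cK$. We first claim that for each integer $n\ge1$ there are times $a<t_*<b$ such that $V$ has $L^{2\alpha}$ norm at least $n$ on both $[a,t_*]$ and $[t_*,b]$, and
\begin{equation}\label{triple}
\frac{b-t_*}{b-a}\lambda(a)+\frac{t_*-a}{b-a}\lambda(b)\le2\lambda(t_*).
\end{equation}
Choose increasing times $t_i$, $i\in\Z$, with $\|V\|_{L^{2\alpha}([t_i,t_{i+1}])}=n$, and let $\lambda_i=\lambda(t_i)$. If $\max(\lambda_{i-1},\lambda_{i+1})\le2\lambda_i$ for some $i$, take $(a,t_*,b)=(t_{i-1},t_i,t_{i+1})$.

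Otherwise, after reversing time if necessary, $\lambda_1>2\lambda_0$. Induction then gives $\lambda_{i+1}>2\lambda_i$ for all $i\ge0$. By Lemma \ref{lem:compact}(ii), $t_i-t_0\ge c\lambda_i^2$ for $i\ge1$. For $(a,t_*,b)=(t_0,t_1,t_i)$, the left side of \eqref{triple} is therefore at most $\lambda_0+(t_1-t_0)/(c\lambda_i)$. This is less than $2\lambda_1$ for large $i$, and the claim follows.

Let $u_n$ be the restriction of $V$ to $[a,b]$, transformed by $T_{g(t_*)}$. It is defined on an interval $[a_n,b_n]$ and satisfies \eqref{PS}. Along a subsequence, $u_n(0)$ has a nonzero weak limit, so Proposition \ref{prop:PS}(ii) gives a limit $W\in\cK$.

Fix $j\in\{1,2\}$. By Lemma \ref{lem:confine} and \eqref{triple}, there are affine functions $\ell_n^\pm$, with $\ell_n^-<\ell_n^+$ on $[a_n,b_n]$, such that
\begin{equation}\label{strip}
\big\|\one_{\{\pm(x_j-\ell_n^\pm(t))>0\}}u_n\big\|_{Z([a_n,b_n])}\le\frac{\varepsilon_0}2,\qquad\ell_n^+(0)-\ell_n^-(0)\le4R.
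\end{equation}
The difference $\ell_n^+-\ell_n^-$ is positive on a fixed neighborhood of $0$ and bounded at $0$. Hence its coefficients are bounded.

The coefficients of $\ell_n^+$ are bounded as well. If they were not, then along a subsequence $|\ell_n^\pm(t)|\to\infty$ for all $t$ with at most one exception. The interval $[\ell_n^-(t),\ell_n^+(t)]$ would then escape to infinity, and \eqref{strip} with Fatou's lemma would give $\|W\|_Z\le\varepsilon_0$ on the whole lifespan. By Lemma \ref{lem:vanish}, $W$ would vanish on every null half-space, which is impossible for $W\in\cK$.

So we may assume that $\ell_n^\pm$ converge to affine functions $\ell_j^\pm$. By \eqref{strip} and Fatou's lemma, Lemma \ref{lem:vanish} applies to $W$ on $\{x_j>\ell_j^+(t)\}$ and on $\{x_j<\ell_j^-(t)\}$. Doing this for $j=1$ and $j=2$ proves the proposition.
\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
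Let $W$ be given by Proposition \ref{prop:support}. Its support is bounded on bounded time intervals. So, on compact subintervals of the lifespan, $W\in C_tL^2_\x\cap L^4$ and $F(W)\in L^{4/3}$. In particular, the mass $\|W(t)\|_{L^2}^2>0$ is conserved.

The solution $W$ is global. Indeed, if $T_+<\infty$, then Lemma \ref{lem:compact}(iii) gives $W(t)\wto0$ in $\dot H^s$ as $t\to T_+$. The supports stay in a fixed ball, so Rellich's theorem gives $\|W(t)\|_{L^2}\to0$, a contradiction. The same argument applies to $T_-$.

The affine functions $\ell_j^+-\ell_j^-$ are now positive on $\R$, so they are constant. The equation is invariant under the Galilean transformations
\[
W^\xi(t,\x)=e^{i(\xi_1x_1+\xi_2x_2-\xi_1\xi_2t)}W(t,x_1-\xi_2t,x_2-\xi_1t),\qquad\xi\in\R^2.
\]
After one such transformation, $W(t)$ is supported in a fixed ball for all $t\in\R$.

Next we gain regularity. The compact support gives $\|W^\xi(0)-W(0)\|_{L^2}\lesssim_W|\xi|$. By Lemma \ref{lem:local}(iv), the same bound holds at time $1$. Using the compact support again to remove the phase, we get
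\[
\|W(1,\cdot-\mathbf h)-W(1)\|_{L^2}\lesssim_W|\mathbf h|,\qquad|\mathbf h|\le1.
\]
Thus $W(1)\in H^1$. Applying Lemma \ref{lem:local}(iv) to translates of $W$ gives $\nabla W\in L^\infty_tL^2_\x\cap L^4$, and hence $\nabla F(W)\in L^{4/3}$, on bounded time intervals.

This regularity justifies, by mollification, the virial identities (compare \cite{GS93})
\begin{align*}
\frac d{dt}\int x_1^2|W|^2\,d\x&=2\int x_1\operatorname{Im}(\overline W\partial_2W)\,d\x,\\
\frac d{dt}\int x_1\operatorname{Im}(\overline W\partial_2W)\,d\x&=\int|\partial_2W|^2\,d\x-\frac{\mu\alpha}{\alpha+2}\int x_1\,\partial_2\big(|W|^{\alpha+2}\big)\,d\x.
\end{align*}
The last integral vanishes. So $\int x_1^2|W|^2\,d\x$ is a bounded convex function on $\R$, and hence is constant. Then $\partial_2W=0$, and the compact support forces $W=0$. This contradicts $W\in\cK$.

Therefore $\Lambda(A)<\infty$ for all $A$. Global existence and scattering follow from Lemma \ref{lem:local}(i).
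\end{proof}

\section{Proof of Theorem \ref{thm:cyl}}\label{sec:cyl}

In this section $\M=\R\times\T$, and we return to the coordinates $(x,y)$.

\subsection{Global existence}
Let $C_1A$ be the bound for $\|U(t)\|_{\dot H^s}$ in Lemma \ref{lem:limit}. By Theorem \ref{thm:plane}, we can choose $J=J(A)$ with $c(A)J>\Lambda(C_1A)^{2\alpha}$. By Lemma \ref{lem:bubble}, no sequence of solutions on the cylinder satisfies \eqref{setting} with this $J$. Hence there is $T(A)>0$ such that every solution bounded by $A$ in $H^s$ on an interval $I$ with $|I|\le T(A)$ satisfies $\|u\|_{L^{2\alpha}(I)}^{2\alpha}\le J$. Together with Lemma \ref{lem:local}(i), this proves Theorem \ref{thm:cyl}(i).

\subsection{Decay}
From now on $\mu=1$ and $\alpha>4$, so that $s>\frac12$. Let $u$ be as in Theorem \ref{thm:cyl}. Write
\[
B(I):=L^\alpha(I;L^\infty(\M)),\qquad\beta_n:=\|u\|_{B([n,n+1])}.
\]
By part (i), Lemma \ref{lem:local}(i) and \eqref{refined2}, we have $\beta_n\le\Phi$ for all $n\ge0$, where $\Phi=\Phi(A)$.

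\begin{lemma}\label{lem:decay}
We have $\|u(t)\|_{L^4}\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We use the one-dimensional interaction Morawetz identity of \cite{CGT,PV} in the variable $x$. Let $m$, $p$, $k$ and $e$ be the integrals over $y\in\T$ of $|u|^2$, $\operatorname{Im}(\bar u\partial_xu)$, $|\partial_xu|^2$ and $|u|^{\alpha+2}$. For $H^3$ solutions,
\[
\partial_tm=-2\partial_xp,\qquad\partial_tp=-\partial_x\Big(2k-\frac12\partial_x^2m+\frac\alpha{\alpha+2}e\Big).
\]
Put $M=\operatorname{sgn}*\,m$ and $Q=\int Mp\,dx$. Since $p^2\le mk$ and $e\gtrsim m^{1+\alpha/2}$,
\begin{equation}\label{mora}
Q'(t)=\int\Big(4(mk-p^2)+(\partial_xm)^2+\frac{2\alpha}{\alpha+2}me\Big)dx\gtrsim\int m^{2+\alpha/2}\,dx.
\end{equation}
We have $\|M\|_{L^\infty}+\|\partial_xM\|_{L^2}\lesssim\|u\|_{H^{1/2}}^2$. So multiplication by $M$ is bounded on $L^2$ and on $H^1_xL^2_y$, and hence on $H^{1/2}_xL^2_y$. It follows that $Q$ is a continuous quartic form on $H^{1/2}$, and $|Q|\lesssim A^4$.

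The integrated form of \eqref{mora} holds for our solution $u$. Indeed, on a short interval around any $t_0$, the solutions with data $P_{\le N}u(t_0)$ are uniformly bounded in $S$ and $B$. They stay in $H^3$, since $\|F(\phi)\|_{H^3}\lesssim\|\phi\|_{L^\infty}^\alpha\|\phi\|_{H^3}$. They converge to $u$ in $L^2$ by Lemma \ref{lem:local}(iv), and so in $H^{1/2}$. Passing to the limit and adding intervals, we obtain
\[
\int_0^\infty\!\!\int_\R m^{2+\alpha/2}\,dx\,dt\lesssim A^4.
\]

By Bernstein's inequality, $t\mapsto\|P_{\le N}u(t)\|_{L^\infty}$ belongs to $L^{\alpha+4}(0,\infty)$ for each $N$. This function is uniformly continuous, by part (i) and the bound
\[
\|\partial_tP_{\le N}u\|_{L^\infty}\lesssim_NA\big(1+\|u\|_{L^{2\alpha}_\x}^\alpha\big).
\]
So it tends to zero. The lemma now follows from
\[
\|u\|_{L^4}\lesssim A^{1/2}\|P_{\le N}u\|_{L^\infty}^{1/2}+AN^{\frac12-s}.\qedhere
\]
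\end{proof}

\subsection{Scattering}
Set $\|f\|_Y^4:=\sum_{n\in\Z}\|f\|_{B([n,n+1])}^4$. We need the following variant of the global estimate \cite[Proposition 4.2]{BSTW}:
\begin{equation}\label{global}
\|e^{it\Box}\phi\|_Y\lesssim\|\phi\|_{H^s}.
\end{equation}
To prove it, sum \eqref{kernel} in $N$. Since $s>\frac12$, the kernel of $\langle\nabla\rangle^{-2s}e^{it\Box}$ is $O(|t|^{-2/\alpha})$ for $|t|\le2$ and $O(|t|^{-1/2})$ for $|t|\ge1$. Then \eqref{global} follows by the $TT^*$ argument. We use the Hardy--Littlewood--Sobolev inequality $L^{\alpha'}\to L^\alpha$ for equal or adjacent unit intervals, and its discrete version $\ell^{4/3}\to\ell^4$ for the others.

Since $\|F(u)\|_{H^s}\lesssim A\|u\|_{L^\infty}^\alpha$, we deduce that, for every interval $I\subset[0,\infty)$ and $t_0,t_1\in I$,
\begin{equation}\label{globalD}
\|\one_I(u-u^{[t_0]})\|_Y+\|u^{[t_1]}-u^{[t_0]}\|_Y\lesssim A\|u\|_{B(I)}^\alpha.
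\end{equation}
Fix $\varepsilon=\varepsilon(A)>0$ small. Continuity arguments based on \eqref{global} and \eqref{globalD} give two facts.
\begin{enumerate}
\item[(a)] If $t_1\in I$, $|I|\le2$ and $\|u^{[t_1]}\|_{B(I)}\le\varepsilon/2$, then $\|u\|_{B(I)}\le\varepsilon$.
\item[(b)] If $\beta_n\le\varepsilon$ for $n_1\le n\le n_2$, then $\sum_{n=n_1}^{n_2}\beta_n^4\lesssim A^4$.
\end{enumerate}
For (b), note that $X=\|\one_{[n_1,T]}u\|_Y$ satisfies $X\lesssim A(1+\varepsilon^{\alpha-4}X^4)$ for $T\le n_2+1$.

\begin{proof}[Proof of Theorem \ref{thm:cyl}(ii)]
Let $n_0$ be a large integer. In the spirit of \cite{Bou}, call $n\ge n_0$ \emph{exceptional} if $n=n_0$ or $\|u^{[n_0]}\|_{B([n-1,n+1])}>\varepsilon/6$. By \eqref{global}, there are $O_A(1)$ exceptional integers, uniformly in $n_0$. We prove by induction that $\beta_n\le\varepsilon$ for every $n>n_0$ that is not exceptional.

Let $n$ be such an integer, and assume the claim for all smaller ones. Using (b) between exceptional integers and the bound $\Phi$ at each of them, we get
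\begin{equation}\label{past}
\sum_{j=n_0}^{n-1}\beta_j^4\lesssim_A1.
\end{equation}
Divide $[n-1,n]$ into intervals of equal length $\tau$. On one of them, say $[t_1-\tau,t_1]$, we have $\|u\|_B^\alpha\le\tau\Phi^\alpha$. Let $I=[t_1,n+1]$ and write
\[
u^{[t_1]}=u^{[n_0]}+\big(u^{[t_1]}-u^{[t_1-\tau]}\big)+w,\qquad w:=u^{[t_1-\tau]}-u^{[n_0]}.
\]
The first term has $B(I)$ norm at most $\varepsilon/6$. By \eqref{globalD}, so does the second, once $\tau=\tau(A)$ is fixed small enough.

To estimate $w$, we use \eqref{far} together with the bounds
\[
\kappa_N(t)\lesssim N|t|^{-1/2},\qquad\|u\|_{L^{2\alpha}}^\alpha\le\|u\|_{L^4}^2\|u\|_{L^\infty}^{\alpha-2}.
\]
With $\theta=\sup_{t\ge n_0}\|u(t)\|_{L^4}$, they give
\[
\am_I(w)\lesssim A\tau^{-1/2}\theta^2\sum_{j=n_0}^{n-1}(n-j)^{-1/2}\beta_j^{\alpha-2}\lesssim_A\theta^2.
\]
The last step is H\"older's inequality. By \eqref{past}, $(\beta_j^{\alpha-2})$ is bounded in $\ell^\rho$ for $\rho=\max(1,\frac4{\alpha-2})<2$, and $(j^{-1/2})_{j\ge1}$ belongs to $\ell^{\rho'}$.

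The function $w$ is a free wave with $H^s$ norm at most $2A$. So \eqref{refined2} gives $\|w\|_{B(I)}\lesssim_A\theta^{4s-2}$. By Lemma \ref{lem:decay}, this is at most $\varepsilon/6$ if $n_0$ is large, independently of $n$. Now (a) gives $\beta_n\le\varepsilon$, which closes the induction.

Thus \eqref{past} holds for arbitrarily large $n$. Since $\alpha>4$, we obtain $u\in B([0,\infty))$, and so $F(u)\in L^1([0,\infty);H^s)$. Therefore $e^{-it\Box}u(t)$ converges in $H^s$ as $t\to\infty$.
\end{proof}

\end{document}
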